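\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\poi}{\,;\,}
\newcommand{\tns}{\oplus}
\newcommand{\id}{\mathrm{id}}
\newcommand{\syntax}[1]{\mathbf{S}_{#1}}
\newcommand{\FTerm}[1]{\mathbf{FTerm}_{#1}}
\newcommand{\frob}{\mathbf{Frob}}
\newcommand{\Net}{\mathbf{Net}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\src}{\mathsf{s}}
\newcommand{\snk}{\mathsf{t}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\sem}[1]{[\![#1]\!]}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{pro}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rmk}[thm]{Remark}

\title{Unification modulo symmetric monoidal structure}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
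\maketitle

\begin{abstract}
Rewriting rests on two algorithms, matching and unification. For string diagrams, matching is a finite search in hypergraphs. We show that unification is undecidable, already in its first-order form: no algorithm decides whether three given diagrams $c_0,c_1,c_2$ admit a diagram $u$ with $u\poi c_0=u\poi c_1=u\poi c_2$. This holds in free symmetric monoidal categories, with or without a trace or a special Frobenius structure. It follows that graph unification, with hyperedges as variables, is undecidable for one equation in one variable.

In the symmetric monoidal case we locate the boundary exactly, in two ways. Unification is decidable when every unknown occurs at most twice, and undecidable with three occurrences. With no bound on occurrences, it is decidable for a signature if and only if all generators have at most one input, or all have at most one output, or all have at most two ports.

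As an application, confluence of terminating rule schemata is undecidable, even in the presence of Frobenius structure.
\end{abstract}

\section{Introduction}

Bonchi, Gadducci, Kissinger, Soboci\'nski and Zanasi~\cite{BGKSZ16} describe the arrows of a free symmetric monoidal category (SMC) as hypergraphs with interfaces, and rewriting modulo the laws of SMCs as a form of double pushout (DPO) rewriting. Equality of diagrams becomes isomorphism, and finding a match becomes a finite search. This opened the way to carrying the methods of term rewriting over to string diagrams, beginning with critical pair analysis~\cite{BGKSZ17,SDRT3}.

The rules treated there are pairs of fixed diagrams. Many laws used in practice are \emph{schemata}, in which some boxes stand for arbitrary diagrams. For example, $X\poi\nu=\nu\poi(X\tns X)$ says that $\nu\colon 1\to2$ copies every $X\colon 1\to1$. To find out whether two schemata apply to the same diagram, one has to solve an equation with unknown diagrams, that is, to \emph{unify}. For terms this is done by Robinson's algorithm~\cite{Robinson}, on which resolution and Knuth--Bendix completion~\cite{KB} are built. For words it is done by Makanin's algorithm~\cite{Makanin}, and for terms with unknown contexts by that of Je\.z~\cite{Jez}. We ask whether there is such an algorithm for string diagrams.

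Consider the simplest version. A substitution for the variables of a term $c$ is an arrow $u$ of the free Lawvere theory, and the resulting instance of $c$ is $u\poi c$, \emph{cf.}~\cite{RB}. First-order unification therefore makes sense in any category: given parallel arrows $c_0,\dots,c_r$, find $u$ with
\begin{equation}\label{eq:fo}
u\poi c_0=\dots=u\poi c_r .
\end{equation}
In a free SMC nothing can be copied or discarded, and one might expect the problem to become easier. However, $u$ can now join inputs together and so create symmetries. Take the generators of bimonoids,
\[
\Sigma_B=\{\mu\colon2\to1,\ \ \eta\colon0\to1,\ \ \nu\colon1\to2,\ \ \epsilon\colon1\to0\},
\]
subject to no equations. Put $e=\eta\poi\nu$ and $c=(\id\tns e\tns\id)\poi(\mu\tns\mu)$, a chain of two $\mu$-boxes. The diagrams $c\poi(\id\tns\epsilon)$ and $c\poi(\epsilon\tns\id)$ expose different ends of the chain. They are unified by $u=e\poi\sigma_{1,1}$, which closes the chain into a ring, and equally by any $u$ that closes it into a longer ring of the same pattern. The ring has a rotation taking one exposed wire to the other.

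With three diagrams we can demand two such symmetries, and prescribe relations in the group that they generate. A unifier is then forced to contain the Cayley graph of a finite quotient of a given group. By a theorem of Slobodskoi~\cite{Slob}, this makes~\eqref{eq:fo} \emph{undecidable for three diagrams over $\Sigma_B$} (Theorem~\ref{thm:main}). The unifiers that we construct are ordinary string diagrams, whereas the group can be recovered from an arbitrary hypergraph. One reduction thus covers every structure between SMCs and SMCs with a special Frobenius monoid.

We then determine what remains decidable in a free SMC. If each unknown occurs at most twice, the copies of a box in a solution form a path or a cycle. Reading the solution along these paths, across its wires, gives a system of word equations. Hence such \emph{quadratic} problems are decidable for every signature (Theorem~\ref{thm:quadratic}), and so is~\eqref{eq:fo} for two diagrams. For unrestricted problems we classify all signatures (Theorem~\ref{thm:dichotomy}). Call a signature \emph{tame} if all its generators have at most one input, or all have at most one output, or all have at most two ports, and \emph{wild} otherwise. The picture is as follows.
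\begin{center}
\begin{tabular}{l|c|c}
 & tame signature & wild signature\\ \hline
quadratic problems & decidable & decidable\\
arbitrary problems & decidable & undecidable
\end{tabular}
\end{center}

We close with a case study. With Frobenius structure, confluence of a finite terminating set of rules is decidable~\cite{BGKSZ17,SDRT3}. We show that it becomes undecidable once the rules may contain first-order variables, although the Knuth--Bendix theorem for terms allows them.

\paragraph{Related work.}
The closest work is that of Plump and Habel~\cite{PH}, who introduced graph unification with hyperedges as variables and hyperedge replacement as substitution. They solved the matching problem, and reduced a restricted form of unification to linear Diophantine equations. We know of no earlier answer to the general decision problem; Corollary~\ref{cor:sharp} gives a negative one. There are algorithms for overlaps of string diagrams~\cite{SDRT3,Matsui} and of drags~\cite{JO}, and for equations between graph labels~\cite{HP}. In those problems no unknown subgraph is copied by substitution. Second-order unification of terms is undecidable~\cite{Goldfarb}, but the proof uses unknowns that duplicate their arguments.

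Two ideas are borrowed. The passage from a word problem to finitely many embedding problems for partial structures goes back to Evans~\cite{Evans}. It was used for partial permutations and finite groups by Steinberg~\cite{Steinberg} and by Bridson and Wilton~\cite{BW17}. What Section~\ref{sec:undec} adds is that the existence of such an embedding can be enforced by equations between diagrams. Following the orbits of a partial isomorphism, as we do in Section~\ref{sec:quadratic}, is familiar from word equations and from the work of Godsil and Kocay on pseudo-similar vertices~\cite{GK}. Our decision procedures call those of Diekert, Guti\'errez and Hagenah~\cite{DGH} and of Je\.z~\cite{Jez}.

\paragraph{Structure of the paper.}
Section~\ref{sec:background} defines the problem and states the results that we use. Section~\ref{sec:undec} proves undecidability. Section~\ref{sec:quadratic} solves the quadratic case, and Section~\ref{sec:dichotomy} classifies the signatures. Section~\ref{sec:case} treats confluence of rule schemata. The algorithms for tame signatures are in Appendix~\ref{app}.

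\section{Background}\label{sec:background}

\paragraph{Notation.}
Composition $\poi$ is written in diagrammatic order, $\tns$ is the monoidal product, and $d^n$ is the $n$-fold monoidal power of $d$. A \emph{signature} is a finite set of generators $f\colon n\to m$. Such a generator has $n$ inputs and $m$ outputs, which together are its \emph{ports}.

\paragraph{PROPs and Frobenius termgraphs.}
We write $\syntax\Sigma$ for the free PROP on $\Sigma$ and call its arrows \emph{diagrams}. The PROP of special commutative Frobenius monoids is $\frob$. The arrows $n\to m$ of $\FTerm\Sigma$ are the isomorphism classes of cospans $n\to G\leftarrow m$, where $G$ is a finite $\Sigma$-labelled hypergraph and $n,m$ are discrete. They compose by pushout.

A cospan is \emph{monogamous} if its legs are injective, the input nodes have indegree $0$ and all other nodes indegree $1$, and the output nodes have outdegree $0$ and all other nodes outdegree $1$.

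\begin{thm}[{\cite[Section 3]{BGKSZ16}}; see also~\cite{JS,SDRT2}]\label{thm:bgksz}
There is an isomorphism $\FTerm\Sigma\cong\syntax\Sigma+\frob$. The morphism $\sem{\cdot}\colon\syntax\Sigma\to\FTerm\Sigma$ is faithful, and its image consists of the monogamous cospans without directed cycles.
\end{thm}

We identify a diagram with its cospan, and also call hyperedges \emph{boxes}. Connectedness ignores directions. A component is \emph{closed} if it does not meet the interface, and an arrow is closed if it has type $0\to0$.

\paragraph{Unification in a PROP.}
Let $\mathcal X$ be a signature disjoint from $\Sigma$. Its elements are called \emph{unknowns}.

\begin{defn}[Systems and unifiers]
A \emph{system} over $\Sigma$ is a finite set of equations $d\doteq d'$ between parallel arrows of $\syntax{\Sigma+\mathcal X}$. Given a PROP morphism $\syntax\Sigma\to\PP$, a \emph{solution in $\PP$} is an extension $\theta\colon\syntax{\Sigma+\mathcal X}\to\PP$ of it with $\theta(d)=\theta(d')$ for every equation. A \emph{unifier} is a solution in $\syntax{\Sigma'}$ for some $\Sigma'\supseteq\Sigma$. \emph{Unification over $\Sigma$} is the problem of deciding whether a system has a unifier.
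\end{defn}

A solution is determined by the values $\theta(X)$ of the unknowns. The generators in $\Sigma'\setminus\Sigma$ are the variables which, as for terms, a unifier may leave uninstantiated. Two of them suffice. We say that $\Sigma$ \emph{has plugs} if it contains generators $\src\colon0\to1$ and $\snk\colon1\to0$, and we let $\Sigma^\circ$ be $\Sigma$ with any missing plug added.

\begin{lem}\label{lem:plugs}
A system has a unifier if and only if it has a solution in $\syntax{\Sigma^\circ}$.
\end{lem}
\begin{proof}
Compose a unifier with the morphism that fixes $\Sigma$ and sends every other generator $n\to m$ to $\snk^n\poi\src^m$. The converse holds by definition.
\end{proof}

The signature $\Sigma_B$ is wild and has plugs, so for it no additional generators are needed.

\paragraph{Groups, words and contexts.}
We use three results from the literature. A word \emph{survives} in a quotient of a group if its image there is not the identity.

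\begin{thm}[Slobodskoi~\cite{Slob}, as stated in {\cite[Theorem 2.1]{BW15}}]\label{thm:slob}
There is a finitely presented group $\langle a_1,\dots,a_k\mid R\rangle$ for which it is undecidable whether a given word survives in some finite quotient.
\end{thm}

An involution $\alpha\mapsto\bar\alpha$ of an alphabet extends to words by $\overline{xy}=\bar y\,\bar x$.

\begin{thm}[Diekert, Guti\'errez and Hagenah~\cite{DGH}]\label{thm:dgh}
It is decidable whether a finite system of word equations over a finite alphabet with involution, in variables $x$ and their images $\bar x$, has a solution in which each variable lies in a given regular language.
\end{thm}

A \emph{context} is a ground term with exactly one hole.

\begin{thm}[Je\.z~\cite{Jez}]\label{thm:jez}
It is decidable whether a finite system of equations between terms, with variables ranging over ground terms and over contexts, has a solution.
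\end{thm}

\section{Finite groups from three diagrams}\label{sec:undec}

In this section we prove that first-order unification is undecidable. The following notion lets us treat several kinds of diagram at once.

\begin{defn}[Intermediate PROP]
A PROP $\PP$ is \emph{intermediate} for $\Sigma$ if it is equipped with PROP morphisms $\syntax\Sigma\to\PP\to\FTerm{\Sigma'}$, for some $\Sigma'\supseteq\Sigma$, whose composite is $\sem\cdot$.
\end{defn}

\begin{exm}
The PROPs $\syntax{\Sigma'}$ and $\FTerm{\Sigma'}$ are intermediate. So is the free traced PROP on $\Sigma$, because $\FTerm\Sigma$ is compact closed. By Theorem~\ref{thm:bgksz}, so is $\syntax\Sigma+\mathbf T$ whenever $\mathbf T$ has a morphism to $\frob$. This includes diagrams with cups and caps, diagrams with a commutative monoid, and term graphs, which have a cocommutative comonoid.
\end{exm}

\begin{thm}\label{thm:main}
Let $\Sigma$ be a wild signature with plugs, and let $\PP$ be intermediate for $\Sigma$. It is undecidable, given $c_0,c_1,c_2\colon n\to k$ in $\syntax\Sigma$, whether there is $u\colon0\to n$ in $\PP$ with
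\[
u\poi c_0=u\poi c_1=u\poi c_2 .
\]
\end{thm}

Allowing $u\colon p\to n$ for arbitrary $p$ gives the same problem, since we may precompose with $\src^p$.

For the proof, fix the presentation $\langle a_1,\dots,a_k\mid R\rangle$ of Theorem~\ref{thm:slob}. We first need diagrams that can serve as the vertices and edges of a Cayley graph.

\begin{defn}[Kit]
A diagram is \emph{linked} if its interface nodes are pairwise distinct and lie in one component. A \emph{kit} over $\Sigma$ consists of three arrows of $\syntax\Sigma$: a linked \emph{cell} $v\colon2k\to1$, a linked \emph{link} $e\colon0\to2$, and an arbitrary $t\colon1\to0$.
\end{defn}

The \emph{standard kit} over $\Sigma_B$ has a tree of $\mu$-boxes as $v$, with $e=\eta\poi\nu$ and $t=\epsilon$.

\begin{lem}\label{lem:kit}
Let $\Sigma$ be wild, and let $S\colon0\to1$ and $T\colon1\to0$ be unknowns. There are $v,e$ in $\syntax{\Sigma+\{S,T\}}$ such that $(v,e,T)$ becomes a kit whichever diagrams are substituted for $S$ and $T$.
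\end{lem}
\begin{proof}
Take a generator with at least two outputs, keep two of them, and close its other ports with $S$ or $T$. This is $e$. Dually we obtain $e'\colon2\to0$ from a generator with at least two inputs. Now take a generator with at least three ports and close all but three. Attaching $e$ turns an input into an output, and attaching $e'$ does the opposite, so we obtain a diagram $2\to1$. Let $v$ be a tree of $2k-1$ copies of it. In $v$ and in $e$, the interface nodes are distinct and are connected through $\Sigma$-boxes alone.
\end{proof}

\begin{defn}[The diagram of a $k$-graph]
A \emph{$k$-graph} $P$ is a finite set of vertices with $k$ partial injections $x\mapsto x\cdot a_i$. Given a kit and a tuple $\vec x=(x_1,\dots,x_m)$ of distinct vertices, the diagram $D(P;\vec x)$ consists of the following.
\begin{itemize}[noitemsep]
\item For each vertex $x$, a copy of $v$. Its inputs are named $(x,i,+)$ and $(x,i,-)$ for $1\le i\le k$, in the same order in every copy. Its output node is the \emph{marker} $\hat x$.
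\item Whenever $x\cdot a_i=y$, a copy of $e$ with its first output attached to $(x,i,+)$ and its second to $(y,i,-)$.
\item For each vertex $x$ not in $\vec x$, a copy of $t$ attached to $\hat x$.
\end{itemize}
Its outputs are $\hat x_1,\dots,\hat x_m$. Its inputs are the unused inputs of the cells, in an order that depends only on $P$. We write $D(P)$ when $\vec x$ is empty.
\end{defn}

This is an arrow of $\syntax\Sigma$, since it is composed of a layer of links, a layer of cells and a layer of copies of $t$. Words in the letters $a_i^{\pm1}$ act partially on $P$, with $a_i^{-1}$ acting as the inverse partial injection.

\begin{defn}[Witness]\label{def:witness}
A \emph{witness} for a word $w$ is a connected $k$-graph $P$ with a vertex $o$, such that every $o\cdot a_i$ is defined, $o\cdot r=o$ for every $r\in R$, and $o\cdot w$ is defined and different from $o$.

Let $Q=\{1,\dots,k\}\times P$ be the disjoint union of $k$ copies of $P$, and put $o_j=(j,o)$. The \emph{triple} of the witness is
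\begin{align*}
c_0&=D(Q;\ o_1,\ o_2,\ \dots,\ o_k),\\
c_1&=D(Q;\ o_2,\ \dots,\ o_k,\ o_1),\\
c_2&=D(Q;\ o_1\cdot a_1,\ \dots,\ o_k\cdot a_k).
\end{align*}
We say that $u\colon0\to n$ \emph{equalises} the triple if $u\poi c_0=u\poi c_1=u\poi c_2$.
\end{defn}

In a witness, the relations are only required to hold at the vertex $o$. Equalising the triple makes them hold everywhere. The next two propositions are valid for any kit over any signature $\Sigma$.

\begin{pro}\label{pro:complete}
If $w$ survives in a finite quotient, then it has a witness with at most $N_w=1+k+|w|+\sum_{r\in R}|r|$ vertices whose triple is equalised by an arrow of $\syntax\Sigma$.
\end{pro}
\begin{proof}
Let $\Gamma$ be the quotient and $g_i$ the image of $a_i$. Make $\Gamma$ a $k$-graph by $x\cdot a_i=xg_i$. Let $P$ be the induced subgraph on the images of all prefixes of the words $a_1,\dots,a_k$, $w$ and $r\in R$. With $o=1$, this is a witness with at most $N_w$ vertices.

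Put $\bar Q=\{1,\dots,k\}\times\Gamma$, which contains $Q$. Let $u$ consist of the cells of the vertices outside $Q$, each with its copy of $t$, and of the links of the edges of $\bar Q$ that are not edges of $Q$. All inputs of these cells are supplied by these links. The remaining outputs of the links correspond bijectively to the inputs of $D(Q)$, and we take them as the outputs of $u$. Then $u$ is an arrow of $\syntax\Sigma$, and
\[
u\poi D(Q;\vec x)=D(\bar Q;\vec x)
\]
for every tuple $\vec x$ in $Q$. The maps $(j,x)\mapsto(j+1,x)$, with indices taken modulo $k$, and $(j,x)\mapsto(j,g_jx)$ are automorphisms of $\bar Q$. They take the tuple of $c_0$ to the tuples of $c_1$ and $c_2$ respectively. So the three composites are isomorphic cospans, and they are equal in $\syntax\Sigma$ by Theorem~\ref{thm:bgksz}.
\end{proof}

In the converse, $u$ need not be monogamous or acyclic, and need not be built from the kit.

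\begin{pro}\label{pro:sound}
If the triple of a witness for $w$ is equalised by an arrow of $\FTerm{\Sigma'}$, for some $\Sigma'\supseteq\Sigma$, then $w$ survives in a finite quotient.
\end{pro}
\begin{proof}
Let $u$ be such an arrow, and let $G$ be the hypergraph of $u\poi D(Q)$. Call a node of $D(Q)$ \emph{protected} if it is not an input of $D(Q)$. In the pushout $G$, a protected node is identified with no other node and is incident with no box of $u$. Its indegree and outdegree in $G$ are therefore at most $1$. All markers are protected, so distinct vertices have distinct markers in $G$.

\emph{An orbit.} For each $j$, the hypergraph $G$ is obtained from that of $u\poi c_j$ by attaching a copy of $t$ to each output. An isomorphism of cospans $u\poi c_0\cong u\poi c_j$ thus extends to an automorphism of $G$ that takes the $i$-th output of $c_0$ to the $i$-th output of $c_j$. Let $\Omega$ be the orbit of $\hat o_1$ under $\Aut(G)$. The case $j=1$ shows that $\Omega$ contains every $\hat o_i$. The case $j=2$ then shows that it contains the marker of every $o_i\cdot a_i$.

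\emph{Invariant relations.} A \emph{step} is a triple $(f,p,q)$ of a generator and two of its ports. It relates a node $z$ to a node $z'$ if some $f$-box has $z$ at port $p$ and $z'$ at port $q$. At a protected node, a step has at most one value, and so does its converse.

Fix $i$, and consider two cells $x,y$ joined by a single link at $(x,i,+)$ and $(y,i,-)$. Since $v$ and $e$ are linked, there is an undirected path from $\hat x$ to $\hat y$. Choose a shortest one. Each of its interior nodes lies on two different boxes, so the path avoids the unused inputs of the two cells. Let $\rho_i$ be the composite of its steps, as a relation on the nodes of $G$. This relation is invariant under $\Aut(G)$. Whenever $x\cdot a_i=y$ in $Q$, the chosen path has an image in $G$ that runs from $\hat x$ to $\hat y$ through protected nodes. This remains true if $x=y$. Consequently
\begin{equation}\label{eq:rho}
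x\cdot a_i=y\quad\Longrightarrow\quad\rho_i(\hat x)=\{\hat y\}\ \text{ and }\ \rho_i^{-1}(\hat y)=\{\hat x\}.
\end{equation}

\emph{An action.} By~\eqref{eq:rho}, the relation $\rho_i$ has exactly one value at $\hat o_i\in\Omega$, and this value lies in $\Omega$. By invariance, the same holds at every point of $\Omega$. So $\rho_i$ restricts to a map $\pi_i\colon\Omega\to\Omega$ that commutes with $\Aut(G)$. Its image is a non-empty invariant subset of an orbit, hence all of $\Omega$. As $\Omega$ is finite, $\pi_i$ is a permutation. Let the free group on $a_1,\dots,a_k$ act on $\Omega$ from the right, with $a_i$ acting as $\pi_i$.

We claim that, whenever $o_1\cdot z$ is defined for a word $z$, its marker lies in $\Omega$ and equals $\hat o_1\cdot z$. This follows by induction on $z$. For a letter $a_i$ use the first half of~\eqref{eq:rho}. For a letter $a_i^{-1}$ use the second half, noting that $\pi_i^{-1}(\hat y)\in\rho_i^{-1}(\hat y)$ for $\hat y\in\Omega$.

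By the claim, every $r\in R$ fixes $\hat o_1$. Since its action commutes with the transitive action of $\Aut(G)$, it fixes all of $\Omega$. Also by the claim, $w$ moves $\hat o_1$. The permutation group generated by $\pi_1,\dots,\pi_k$ is therefore a finite quotient in which $w$ survives.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Substituting the plugs for $S$ and $T$ in Lemma~\ref{lem:kit} gives a kit over $\Sigma$. Given $w$, list its finitely many witnesses with at most $N_w$ vertices, and compute their triples. The morphisms $\syntax\Sigma\to\PP\to\FTerm{\Sigma'}$ preserve equalising arrows. By Propositions~\ref{pro:complete} and~\ref{pro:sound}, one of the triples can be equalised in $\PP$ if and only if $w$ survives in a finite quotient. A decision procedure would thus contradict Theorem~\ref{thm:slob}.
\end{proof}

\begin{cor}\label{cor:sharp}
For $\Sigma$ and $\PP$ as in Theorem~\ref{thm:main}, solvability in $\PP$ is undecidable for
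\begin{enumerate}[label=(\alph*),noitemsep]
\item systems with two unknowns, each occurring three times;
\item single equations with one unknown, occurring twice on each side.
\end{enumerate}
\end{cor}
\begin{proof}
For (a), take $X\colon0\to n$, $Y\colon0\to k$ and the three equations $X\poi c_j\doteq Y$. For (b), take the triple of a witness and the equation
\[
(X\poi c_0)\tns(X\poi c_0)\doteq(X\poi c_1)\tns(X\poi c_2).
\]
Every equalising arrow solves it. Conversely, let $u$ solve it in $\FTerm{\Sigma'}$. An isomorphism between the two sides preserves the outputs, so the parts of $u\poi c_0$, $u\poi c_1$ and $u\poi c_2$ that are connected to the outputs are isomorphic. As the witness is connected, every input of $c_j$ is connected to an output of $c_j$. The closed components of $u\poi c_j$ are therefore those of $u$ and those of the copies of $v,e,t$, and they do not depend on $j$. So $u$ equalises the triple, and the proof of Theorem~\ref{thm:main} applies.
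\end{proof}

Substitution in $\FTerm\Sigma$ is hyperedge replacement. For $\PP=\FTerm\Sigma$, part (b) thus says that unification of hypergraphs with interfaces is undecidable with a single variable.

\section{The quadratic case}\label{sec:quadratic}

A system is \emph{quadratic} if each unknown occurs at most twice in it. In this section we show that Corollary~\ref{cor:sharp} is optimal for free SMCs.

\begin{thm}\label{thm:quadratic}
It is decidable, given a signature and a quadratic system over it, whether the system has a unifier.
\end{thm}

The proof performs surgery on a solution, which may leave ports unconnected and may create directed cycles. We first show that neither matters.

\begin{defn}[Net]
A \emph{net} $n\to m$ consists of $n$ input positions, $m$ output positions, finitely many boxes labelled in $\Sigma^\circ$, and a set of wires. A wire runs from an input position or an output port of a box, to an output position or an input port of a box. Each position carries exactly one wire, and each port at most one.
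\end{defn}

Nets up to isomorphism form a PROP $\Net$, in which composition splices wires. By Theorem~\ref{thm:bgksz}, $\syntax{\Sigma^\circ}$ is its sub-PROP of acyclic nets with all ports wired.

\begin{lem}\label{lem:net}
A system has a unifier if and only if it has a solution in $\Net$.
\end{lem}
\begin{proof}
One direction is Lemma~\ref{lem:plugs}. For the other, let $\kappa(N)$ be obtained from a net $N$ by attaching a plug to each unwired port, and replacing each box $n\to m$ that lies on a directed cycle by $\snk^n\poi\src^m$. Then $\kappa(N)$ is in $\syntax{\Sigma^\circ}$, and $\kappa$ fixes $\syntax{\Sigma^\circ}$. The unwired ports and the directed cycles of $N\poi N'$, or of $N\tns N'$, are exactly those of $N$ and of $N'$. So $\kappa$ is a PROP morphism, and it takes solutions to unifiers.
\end{proof}

Call a solution in $\Net$ \emph{proper} if no value $\theta(X)$ has a wire between two positions. The core of the proof is the following bound.

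\begin{pro}\label{pro:bound}
From a quadratic system one can compute a number $B$ such that, if the system has a proper solution, then it has a solution in $\Net$ whose values have at most $B$ boxes each.
\end{pro}
\begin{proof}
Regard the interface positions of each equation as boxes with one port. These and the $\Sigma$-boxes of the system are called \emph{explicit}. Let $\ell$ be the total number of wires and explicit boxes in all sides of all equations. Let $A$ be the set of occurrences of those unknowns that occur twice. For $\alpha\in A$, write $\bar\alpha$ for the other occurrence of the same unknown. This makes $A$ an alphabet with involution.

Fix a proper solution $\theta$. Identify the two instantiated sides of each equation along an isomorphism, and let $G$ be the disjoint union of the resulting nets. On each of the two sides, a box of $G$ is either explicit or lies in an occurrence of an unknown, which we then say \emph{owns} it. Likewise, on each side a wire of $G$ either comes from a wire of the equation, or is \emph{inner} to an occurrence of some $X$, meaning that it comes from a wire between two boxes of $\theta(X)$. Since $\theta$ is proper, different wires of one side of an equation give different wires of $G$.

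A wire is \emph{special} if on at least one side it is not inner. A box is \emph{marked} if it is explicit on at least one side or carries a special wire. There are at most $\ell$ special wires and at most $2\ell$ marked boxes.

\smallskip
\emph{Lines and bands.} For $\alpha\in A$, the two copies of the value of its unknown give a label-preserving bijection $\tau_\alpha$ from the boxes owned by $\alpha$ to those owned by $\bar\alpha$. They also give one from the wires inner to $\alpha$ to those inner to $\bar\alpha$. In both cases $\tau_{\bar\alpha}=\tau_\alpha^{-1}$.

Form a graph on the boxes of $G$ with an edge from $z$ to $\tau_\alpha(z)$, which reads $\alpha$ in this direction and $\bar\alpha$ in the other. A box has one edge-end for each of its owners in $A$, so its degree is at most two. The components of this graph are paths and cycles, which we call \emph{lines}. In the same way the wires form a graph of degree at most two, whose components we call \emph{bands}.

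Delete every band that has no special wire. A line without marked boxes now carries no wires: the band of such a wire stays attached to that line throughout, so it has no special wire. Delete these lines as well. What we have deleted is closed under all $\tau_\alpha$, and lies inside occurrences on both sides. It can therefore be deleted from the values $\theta(X)$, and we still have a proper solution.

Call a box \emph{distinguished} if it is marked or has degree less than two. Every line contains a marked box, so there are at most $6\ell$ distinguished boxes. They cut the lines into at most $6\ell$ \emph{stretches}, each consisting of at least one edge. Orient each stretch, so that it spells a word over $A$. This word is \emph{admissible}: whenever $\beta$ follows $\alpha$ in it, $\bar\alpha$ and $\beta$ lie on opposite sides of one equation.

\smallskip
\emph{The word equations.} A special wire has degree at most one, so every band is a path, and its special wires are among its ends. An end of a band is either special or inner to the only occurrence of some unknown. In both cases its two boxes are distinguished.

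As we move along a band, the sources of its wires trace a walk in a line, at a fixed port, and so do the targets. The two walks spell the same word. Each visits a box at most once, because a port carries at most one wire. Each is therefore a concatenation of distinct stretches, some of them possibly reversed.

Introduce a word variable $x_s$ for each stretch $s$, and let $W$ consist of the following.
\begin{enumerate}[label=(\roman*),noitemsep]
\item For each band, the equation between the two products of variables $x_s$ and $\bar x_s$ that describe its two walks.
\item For each stretch $s$ with one edge, the constraint that $x_s$ is the letter spelt by $s$.
\item For each other stretch $s$, the constraint that $x_s$ is non-empty and admissible, and has the same first and last letters as the word spelt by $s$.
\end{enumerate}
The constraints are regular, and $W$ is solved by the words that the stretches spell.

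\smallskip
\emph{Rebuilding.} Now take \emph{any} solution of $W$. We construct from it a new solution of the system, with $G$ replaced by $G'$.

Keep the distinguished boxes, with their owners. Replace each stretch $s$ by a path spelling $x_s$. The interior boxes of this path are new, and carry the generator that labels the boxes of $s$. The box between consecutive letters $\alpha,\beta$ is owned by $\bar\alpha$ and $\beta$. Since first and last letters are preserved, a box again has exactly one outgoing $\alpha$-edge if it is owned by $\alpha$, and none otherwise. So the $\alpha$-edges define a label-preserving bijection $\tau'_\alpha$ from the boxes owned by $\alpha$ to those owned by $\bar\alpha$.

By (i), the two walks of a band become two walks that again spell the same word. Join their corresponding boxes by wires, at the ports used by that band. No port receives two wires: the old walks at a given port were disjoint, and the new ones use the same stretches and distinguished boxes. The end wires of each band are unchanged, and we keep their status as special or inner. In particular, all special wires are retained. Any other new wire lies between consecutive letters $\alpha,\beta$ of its band. Both of its boxes are then owned by $\bar\alpha$ and by $\beta$, which lie on opposite sides, and we declare it inner to these two occurrences. This completes $G'$.

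For each occurrence $\gamma$ of an unknown, let $N_\gamma$ be the net consisting of the boxes owned by $\gamma$ and the wires inner to $\gamma$. Its positions are attached to the same ports as before. This makes sense because those ports carry special wires, and so belong to marked boxes. By construction, substituting $N_\gamma$ for each occurrence $\gamma$ turns the left-hand sides into $G'$, and likewise the right-hand sides.

It remains to see that $N_\alpha\cong N_{\bar\alpha}$ for $\alpha\in A$. A wire is inner to $\alpha$ exactly when it has an outgoing $\alpha$-edge in its new band. This holds by definition for interior wires, and by preservation of first and last letters for end wires. Hence $\tau'_\alpha$ takes the wires inner to $\alpha$ onto those inner to $\bar\alpha$. Finally, suppose that a position of $N_\alpha$ is attached to a port of a box $z$. The same position of $N_{\bar\alpha}$ is attached to the same port of $\tau_\alpha(z)$. Both boxes are marked, so the $\alpha$-edge between them is a whole stretch, and (ii) gives $\tau'_\alpha(z)=\tau_\alpha(z)$. Thus $\tau'_\alpha$ is an isomorphism of nets, and the $N_\gamma$ form a solution.

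\smallskip
\emph{The bound.} The system $W$ has at most $6\ell$ variables, and at most $\ell$ equations with at most $6\ell$ factors on each side. Its constraints come from a finite list. We can therefore list all candidates for $W$ without knowing $\theta$. By Theorem~\ref{thm:dgh} we can determine which candidates are solvable, and then find a solution of each by search. If $M$ bounds the total lengths of these solutions, then $B=6\ell+M$ has the required property.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:quadratic}]
Every net has the form $\pi\poi(\id_j\tns N)\poi\pi'$, where $\pi,\pi'$ are permutations and $N$ has no wire between two positions. Substitute $\pi\poi(\id_j\tns X')\poi\pi'$ for each unknown $X$, in all possible ways. This gives finitely many quadratic systems. By Lemma~\ref{lem:net}, if the original system has a unifier then one of them has a proper solution, and if one of them has a solution in $\Net$ then the original system has a unifier. So it suffices to try, for each of them, all nets within the bound of Proposition~\ref{pro:bound}.
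\end{proof}

\begin{rmk}
In particular, $X\poi c_0\doteq X\poi c_1$ is decidable, so three diagrams are needed in Theorem~\ref{thm:main} when $\PP=\syntax\Sigma$. The four occurrences in Corollary~\ref{cor:sharp}(b) are also needed. If the only unknown occurs three times, it occurs a different number of times on the two sides of some equation. Counting boxes then determines the size of its value.
\end{rmk}

\section{A dichotomy for signatures}\label{sec:dichotomy}

We now drop the bound on occurrences, and no longer assume that the signature has plugs.

\begin{thm}\label{thm:dichotomy}
Unification over $\Sigma$ is decidable if and only if $\Sigma$ is tame, that is, one of the following holds:
\begin{enumerate}[label=(\alph*),noitemsep]
\item every generator has at most one output;
\item every generator has at most one input;
\item every generator has at most two ports.
\end{enumerate}
\end{thm}
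\begin{proof}
Let $\Sigma$ be wild. Build the triple of a witness for $w$ from the diagrams $(v,e,T)$ of Lemma~\ref{lem:kit}, leaving $S$ and $T$ as unknowns. Consider the system
\[
X\poi c_0\doteq X\poi c_1,\qquad X\poi c_0\doteq X\poi c_2
\]
in the unknowns $X,S,T$. A unifier $\theta$ with values in $\syntax{\Sigma'}$ turns $(v,e,T)$ into a kit over $\Sigma'$, and $\theta(X)$ equalises the triple built from that kit. So $w$ survives in a finite quotient, by Proposition~\ref{pro:sound}. Conversely, if $w$ survives, take plugs for $S$ and $T$. By Proposition~\ref{pro:complete}, the system of some witness with at most $N_w$ vertices has a unifier. Undecidability follows as in Theorem~\ref{thm:main}.

In cases (a) and (b) diagrams are forests, and in case (c) their components are paths and cycles. Appendix~\ref{app} gives the reductions of these cases to Theorems~\ref{thm:jez} and~\ref{thm:dgh}.
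\end{proof}

Thus a single generator $2\to2$, or the pair $\{\mu,\nu\}$, already makes unification undecidable.

\section{Case study: confluence of rule schemata}\label{sec:case}

Let $\PP$ be $\syntax\Sigma$ or $\FTerm\Sigma$. A rule $\langle l,r\rangle$ in $\PP$ rewrites $c\poi(\id\tns l)\poi c'$ to $c\poi(\id\tns r)\poi c'$. A \emph{rule schema} is a pair of parallel arrows of $\syntax{\Sigma+\mathcal X}$, and stands for all its instances in $\PP$. We call it \emph{first-order} if its unknowns have no inputs, so that they are only ever plugged into inputs, like the variables of a term.

\begin{thm}
There is a signature $\Sigma$ such that, both in $\syntax\Sigma$ and in $\FTerm\Sigma$, confluence is undecidable for terminating systems of two first-order rule schemata.
\end{thm}
\begin{proof}
Let $\Sigma$ be $\Sigma_B$ with three more generators $q_0,q_1,q_2\colon3k\to0$. Let $c_0,c_1,c_2$ be the triple of a witness, built from the standard kit. Put
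\[
L_1=Y\tns Y\tns Y,\qquad L_2=(X\poi c_0)\tns(X\poi c_1)\tns(X\poi c_2),
\]
and take the schemata $\langle L_i\poi q_0,\ L_i\poi q_i\rangle$ for $i=1,2$. A rewriting step only relabels one $q_0$-box, so the system terminates. We show that it is confluent if and only if the triple cannot be equalised. The result then follows from the proof of Theorem~\ref{thm:main}.

The left-hand sides are closed, so a match is a union of components. Closed components in the value of $X$ or $Y$ can be moved into the context, after which the match is a single closed component $C$. Whether a box can be relabelled thus depends only on its component.

Suppose that the box $z$ of $C$ can be relabelled. The diagrams $c_j$ have equally many boxes, so removing $z$ from $C$ leaves three disjoint parts with the same number $M$ of boxes. Every remaining component then has at most $M$ boxes. Removing any other box leaves a component with at least $2M+1$ boxes, namely the one that contains $z$ and two whole parts. Hence $z$ is the only box of $C$ that can be relabelled, and after the step this component admits no further step.

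It follows that the system is confluent unless some box can be relabelled by both schemata. In that case there are values of $X$ and $Y$, without closed components, for which $L_1=L_2$. Comparing the parts attached to each block of $k$ outputs gives $X\poi c_j=Y$ for all $j$. Conversely, suppose that $u$ equalises the triple. We may assume that $u$ has no closed components. Then $(u\poi c_0)^3\poi q_0$ has the two different normal forms $(u\poi c_0)^3\poi q_1$ and $(u\poi c_0)^3\poi q_2$.
\end{proof}

\section{Conclusions and future work}

The hypergraph description of string diagrams makes equality and matching decidable. We have used the same description to show that unification is undecidable. The cause is that a diagram can have automorphisms, and equations can prescribe the group that they generate. Directed cycles play no part, by Lemma~\ref{lem:net}, and adding a trace or Frobenius structure does not help. For tools that handle unknown diagrams in a free SMC, Theorems~\ref{thm:quadratic} and~\ref{thm:dichotomy} say exactly which bounds on occurrences, and which signatures, admit a decision procedure.

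Three questions are not settled here. The first is the quadratic case with Frobenius structure, where a node may meet unboundedly many boxes and the count of special wires breaks down. The second concerns wild signatures without plugs, such as $\{\mu,\nu\}$, when solutions may use no additional generators; the Cayley graphs of Section~\ref{sec:undec} then need not be available. The third is the complexity of the decidable cases.

\appendix
\section{Omitted proofs}\label{app}

We prove the decidable half of Theorem~\ref{thm:dichotomy}. To \emph{guess} means to try each of finitely many computable possibilities. The first step separates the closed components, and works for every signature.

Call a system \emph{split} if no unknown is closed, and each equation is either between two diagrams without closed components or between two connected closed diagrams.

\begin{lem}\label{lem:split}
From a system $E$ one can compute finitely many split systems with the following properties. If $E$ has a unifier, then one of them has a solution in $\syntax{\Sigma^\circ}$ whose values are connected. If one of them has a unifier, then so does $E$.
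\end{lem}
\begin{proof}
By Lemma~\ref{lem:plugs}, we look for a solution $\theta$ in $\syntax{\Sigma^\circ}$. Up to permutations of its interface, a diagram $n\to m$ is a monoidal product of one closed diagram and at most $n+m$ connected diagrams with non-empty interfaces. Guess the types and permutations for each unknown, and substitute a corresponding expression in new unknowns. We now have closed unknowns $Z_1,\dots,Z_p$, and may assume that all other unknowns have connected values.

For a side $d$ of an equation, let $d^\bullet$ be the union of the components that meet its interface. Let $C_1,\dots,C_q$ be the closed components of all the sides, other than the boxes $Z_i$. Substituting connected diagrams preserves components. So $\theta$ solves $d\doteq d'$ exactly when $\theta(d^\bullet)=\theta(d'^\bullet)$ and the two instances have the same multiset of closed components.

Guess the partition of $C_1,\dots,C_q$ into classes with equal instances. For a class $K$ with representative $C_K$, let $z_{iK}$ be the number of components of $\theta(Z_i)$ that are isomorphic to $\theta(C_K)$. Counting these components on the two sides of each equation gives a linear system in the $z_{iK}$, with coefficients that depend only on the guess. Its solvability over $\mathbb N$ is decidable. If it is solvable, output the split system consisting of the equations $d^\bullet\doteq d'^\bullet$, and of $C\doteq C_K$ for all $K$ and all $C\in K$.

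This gives the first property. For the second, let $\theta$ be any unifier of an output system, and let $(z_{iK})$ solve its linear system. Setting $\theta(Z_i)=\bigoplus_K\theta(C_K)^{z_{iK}}$ gives a unifier of the system obtained after the first guess, and hence one of $E$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:dichotomy} for tame signatures]
By Lemma~\ref{lem:split}, it suffices to give an algorithm that accepts a split system if it has a solution in $\syntax{\Sigma^\circ}$ with connected values, and rejects it if it has no unifier. Each of the conditions (a), (b), (c) passes from $\Sigma$ to $\Sigma^\circ$.

\smallskip
\emph{Case (a).} A connected diagram is a tree, whose root is either its only output or a box without outputs. Reject if some unknown has more than one output. In the value of any other unknown $X$, single out the root if it is a box, and each box at which the paths from two inputs to the root first meet. The number of these boxes is bounded in terms of the type of $X$. The rest of the tree falls into boundedly many trees with one output and at most one input. Guess this shape and substitute it for $X$. The system remains split, and every unknown now has type $0\to1$ or $1\to1$. Its connected values are the ground terms, respectively the contexts, over the generators with one output.

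Each side of an equation is now a forest. Either it is a single closed tree, or each of its trees contains an interface position. So there is at most one pairing of the trees of the two sides that respects the interface; reject if there is none. If two paired trees are rooted at boxes without outputs, reject unless these boxes have the same label, and otherwise pair their immediate subtrees. We are left with equations $p\doteq p'$ between terms, in which the inputs appear as leaves $x_1,\dots,x_n$.

To remove these leaves, take new constants $a\ne b$. Replace $p\doteq p'$ by $n+1$ equations, numbered $0,\dots,n$. In the $i$-th one, $x_j$ becomes $b$ if $j=i$, and $a$ otherwise. Under any substitution for the unknowns, the leaves $x_i$ of a term are exactly the places where its versions $0$ and $i$ differ. So a substitution solves all $n+1$ equations if and only if it solves $p\doteq p'$.

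The result is an instance of Theorem~\ref{thm:jez}. A connected solution of the split system solves it for some guess. Conversely, any of its solutions gives a unifier, since a unifier may use additional generators such as $a$ and $b$.

\smallskip
\emph{Case (b)} follows from (a) by reversing all arrows.

\smallskip
\emph{Case (c).} A connected diagram with a non-empty interface is an undirected path, so reject if some unknown has more than two ports. If an unknown has one port, its value ends in a box with one port. Guess this box and make it explicit. All unknowns then have exactly two ports.

Take as letters the pairs $(f,p)$, where $f$ is a generator with two ports and $p$ is the port through which it is entered. The involution exchanges the two ports. Reading from the first port of an unknown $X$ to the second identifies its connected values with words. The words that arise are those in which every wire, including the two at the ends, runs in a consistent direction. They form a regular language, which contains the empty word exactly when $X$ has type $1\to1$.

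Each component of a side is now a box without ports, a path or a cycle. A path or cycle spells a product of letters, unknowns $X$, and reversed unknowns $\bar X$. Paths that meet the interface are paired by their interface positions. Two paths are isomorphic exactly when, for some choice of orientations, they have the same ends (positions or one-port generators) and spell equal words. Two cycles are isomorphic exactly when, for some choice of orientations, their words have the form $yz$ and $zy$. Boxes without ports are compared by their labels, and components of different kinds are never isomorphic. After guessing the orientations, and introducing new variables $y,z$ for each pair of cycles, we obtain an instance of Theorem~\ref{thm:dgh}. For some guess it is solvable exactly when the split system has a solution with connected values.
\end{proof}

\end{document}
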